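\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Levi}{\mathbf{L}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Gtilde}{\tilde{\mathbf{G}}}
\newcommand{\Ltilde}{\tilde{\mathbf{L}}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\br}{\operatorname{br}}
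\newcommand{\Ho}{\operatorname{Ho}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{The Bonnaf\'e--Dat--Rouquier equivalence over the $\ell$-adic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Bonnaf\'e--Dat--Rouquier equivalence over $\Zl$, for every connected reductive group and every non-defining prime $\ell$. Over this ring the group algebra of the normalizer of the Levi subgroup has to be twisted by a $2$-cocycle, which we compute. After adjoining explicit square roots we obtain the usual Morita equivalence with no hypothesis on the component group. We also determine the parabolic subgroups for which the cohomology complex extends to a splendid Rickard complex. Such parabolic subgroups always exist, but not every parabolic subgroup has this property.
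\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a connected reductive group over $\overline{\mathbb{F}}_p$ and let $F$ be an endomorphism of $\G$, some power of which is a Frobenius endomorphism. Fix a dual pair $(\G^\ast,F^\ast)$ and a prime $\ell\neq p$. A semisimple $\ell'$-element $s\in(\G^\ast)^{F^\ast}$ determines a sum $e_s^{\G^F}$ of $\ell$-block idempotents of $\G^F$. Let $\Levi^\ast$ be the smallest Levi subgroup containing $\C^\circ_{\G^\ast}(s)$, let $\Levi$ be an $F$-stable Levi subgroup of $\G$ dual to it, and write $N_s$ for the stabilizer of $e_s^{\Levi^F}$ in $\N_{\G^F}(\Levi)$. A parabolic subgroup with Levi decomposition $\Levi\U$ gives a Deligne--Lusztig variety $\Y_\U$, whose dimension we denote by $d$.

Bonnaf\'e, Dat and Rouquier state in \cite[Theorem 1.1]{BDR} that, over a sufficiently large extension $\mathcal{O}$ of $\Zl$, the action of $\Levi^F$ on the cohomology complex $G\Gamma_c(\Y_\U,\mathcal{O})e_s^{\Levi^F}$ extends to $N_s$, and that this yields a splendid Rickard equivalence and a Morita equivalence between $\mathcal{O}\G^Fe_s^{\G^F}$ and $\mathcal{O}N_se_s^{\Levi^F}$. This generalizes the Morita equivalence of \cite{BR}. As explained in \cite{Ruh}, the proof that the action on cohomology extends is incomplete unless $N_s/\Levi^F$ is cyclic. Ruhstorfer \cite[Theorem 2]{Ruh} treats in addition the simple groups over $\mathbb{F}_q$ when $\ell\nmid q^2-1$. The cyclicity hypothesis still appears in recent applications such as \cite{EEKLS}.

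The cohomology of $\Y_\U$ is defined over $\Zl$, but Clifford theory gives little control over the ring of definition of an extension. Such control matters for the Galois refinements of the local-global conjectures \cite{Nav,KL}. The purpose of this paper is to construct the action geometrically over $\Zl$, for all $\G$ and $\ell$. In the form above the equivalence is false over $\Zl$, already for $\mathrm{SL}_2(5)$, see Remark \ref{twistneeded}. It becomes true after the following twist.

Put $W=\N_{\G^F}(\Levi)/\Levi^F$. In Definition \ref{xi} we attach to $w\in W$ a power $q_w$ of $p$. If $F$ defines an $\mathbb{F}_q$-structure then
$$q_w=q^{\dim\U-\dim(\U\cap{}^w\U)}.$$
There we also define a linear character $\xi$ of $W$ of $2$-power order, which records the action of $W$ on those $F$-orbits of relative roots that are closed under negation. Choose $f:W\to\Qlb^\times$ with
$$f(w)^2=\xi(w)\,q_w .$$
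Let $\Lambda\subset\Qlb$ be the ring of integers of a finite extension of $\mathbb{Q}_\ell$. For $\Levi^F\leq N\leq\N_{\G^F}(\Levi)$ we set
$$\Lambda^fN=\bigoplus_{n\in N}\Lambda\,f(n)n\ \subset\ \Qlb N .$$
This is a twisted group algebra of $N$ containing $\Lambda\Levi^F$, and it does not depend on the choice of the square roots. We call an idempotent $e\in\Z(\Lambda\Levi^F)$ \emph{regular} if it is a sum of idempotents $e_s^{\Levi^F}$ with $\C^\circ_{\G^\ast}(s)\subseteq\Levi^\ast$.

\begin{proposition}\label{ext}
If $e$ is regular and $N$-stable, then the $\Lambda\G^F$-$\Lambda\Levi^F$-bimodule $H^d_c(\Y_\U,\Lambda)e$ extends to a $\Lambda\G^F$-$\Lambda^fN$-bimodule.
\end{proposition}

For the complex the choice of $\U$ matters. For an $\ell$-subgroup $Q$ of $\Levi^F$ put
$$d_Q(\U)=\dim\C_\U(Q)-\dim\C_{\U\cap F(\U)}(Q).$$
We say that $\U$ is \emph{balanced} for $(N,e)$ if $d_Q(\U^n)=d_Q(\U)$ for all $n\in N$ and all $Q$ with $\br_Q(e)\neq0$. A complex of $\Lambda\G^F$-$\Lambda^fN$-bimodules is \emph{splendid} if its terms are direct summands of sums of bimodules $\Lambda\G^F\otimes_{\Lambda Q}\Lambda^fN$, with $Q$ an $\ell$-subgroup of $\Levi^F$. As in \cite{BDR}, the superscript ``red'' means that contractible summands are removed.

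Consider all $s$ for which $\Levi^\ast$ is the smallest Levi subgroup containing $\C^\circ_{\G^\ast}(s)$. Let $e_\Levi$ be the sum of the distinct idempotents $e_s^{\Levi^F}$, and $b_\Levi$ the sum of the distinct idempotents $e_s^{\G^F}$. Both have coefficients in $\Zl$. Moreover $\sum_\Levi b_\Levi=1$, where $\Levi$ runs over the $F$-stable Levi subgroups up to $\G^F$-conjugacy. Our main result therefore describes the whole algebra $\Zl\G^F$.

\begin{theorem}\label{main}
Let $N=\N_{\G^F}(\Levi)$.
\begin{enumerate}
\item[(a)] For every $\U$, the bimodule $H^d_c(\Y_\U,\Zl)e_\Levi$ has an extension which induces a Morita equivalence between $\Zl\G^Fb_\Levi$ and $\Zl^fNe_\Levi$.
\item[(b)] The complex $G\Gamma_c(\Y_\U,\Zl)^{\red}e_\Levi$ extends to a complex of $\Zl\G^F$-$\Zl^fN$-bimodules if and only if $\U$ is balanced for $(N,e_\Levi)$. In that case it has an extension which induces a splendid Rickard equivalence between the algebras in (a), and whose cohomology is the bimodule in (a).
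\item[(c)] One can choose $\U$ such that $d_Q(\U^n)=d_Q(\U)$ for all $n\in N$ and all $\ell$-subgroups $Q$ of $\Levi^F$.
\end{enumerate}
\end{theorem}

For a single series we obtain the theorem of \cite{BDR,Ruh} for all groups and all primes $\ell\neq p$, over an explicit ring.

\begin{theorem}\label{final}
Suppose that $\Lambda$ contains the coefficients of $e_s^{\Levi^F}$. Then (a) and (b) of Theorem \ref{main} hold with $(\Lambda,N_s,e_s^{\Levi^F},e_s^{\G^F})$ in place of $(\Zl,N,e_\Levi,b_\Levi)$. We have $\Lambda^fN_s=\Lambda N_s$ if $|N_s/\Levi^F|$ is odd, and also if $\Lambda$ contains the unramified quadratic extension of $\Zl[\zeta]$, where $\zeta$ is a root of unity of the same order as $s$.

The Morita and the Rickard equivalence induce the same bijection of blocks. If $\Lambda$ is sufficiently large, corresponding blocks have a common defect group and equivalent Brauer categories.
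\end{theorem}

No condition on $\U$ is imposed in \cite[Theorem 1.1]{BDR} or \cite[Theorem 2]{Ruh}. Remark \ref{unbalanced} shows that one is needed for the complex to extend, even if $\G$ is simple and $N_s/\Levi^F$ is cyclic.

The proof uses the isomorphisms of \cite{BDR} between the bimodules attached to different parabolic subgroups. Its main step is a closed formula for their composition, Proposition \ref{cocycle}. For tori and coefficients in $\Qlb$, Kaletha \cite{Kal} used the same isomorphisms and proved that they can be normalized, without specifying a normalization. The sign $\omega$ in our formula is, for Borel subgroups, the third higher sign of Yun \cite{Yun}, which occurs in the monodromic Hecke categories of Lusztig and Yun \cite{LY}. See \cite{Ete} for an approach to Jordan decomposition through such categories. To pass from bimodules to complexes we use Rickard's endosplit resolutions \cite{Ri96}.

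\section*{Notation}

We write $K$ for the field of fractions of $\Lambda$ and $k$ for its residue field. We call $\Lambda$ large if $K$ is a splitting field for all finite groups under consideration. We fix an isomorphism $\Zl(1)\cong\Zl$ and omit Tate twists. The $\Lambda$-dual of $X$ is denoted by $X^\vee$.

A Galois automorphism sends $e_s^{\Levi^F}$ and $e_s^{\G^F}$ to the idempotents of a generator of $\langle s\rangle$. This is why $e_\Levi$ and $b_\Levi$ are defined over $\Zl$, and it shows that $e_s^{\G^F}$ is defined over $\Lambda$ whenever $e_s^{\Levi^F}$ is. Duality identifies $W$ with the corresponding group for $\Levi^\ast$, compatibly with the actions on idempotents and on semisimple classes, see \cite[Section 7.A]{BDR}. Since $s$ determines $\Levi^\ast$, two summands $e_s^{\Levi^F}$ of $e_\Levi$ are $W$-conjugate exactly when they give the same $e_s^{\G^F}$. The group $N_s/\Levi^F$ is a subquotient of $\C_{\G^\ast}(s)/\C^\circ_{\G^\ast}(s)$, so its exponent divides the order of $s$ by \cite[Remark 13.15]{DM}. In particular it is an $\ell'$-group.

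Let $\mathcal{U}$ be the set of unipotent radicals of parabolic subgroups with Levi complement $\Levi$. If $e$ is regular and $\U\in\mathcal{U}$, then $H^i_c(\Y_\U,\Lambda)e$ and $H^i_c(\Y_\U,k)e$ vanish for $i\neq\dim\Y_\U$ by \cite[Th\'eor\`eme 11.7]{BR}. Hence
$$M_\U:=H^\ast_c(\Y_\U,\Lambda)e$$
lies in one degree and is free over $\Lambda$. If $\Lambda$ is large, $e=e_s^{\Levi^F}$ and $\C_{\G^\ast}(s)\subseteq\Levi^\ast$, then $M_\U$ induces a Morita equivalence between $\Lambda\G^Fe_s^{\G^F}$ and $\Lambda\Levi^Fe$ by \cite[Th\'eor\`eme B$'$]{BR}.

Let $E=X_\ast(\Z^\circ(\Levi))\otimes\mathbb{R}$. On this space $F$ acts as a positive multiple of an automorphism $\phi$ of finite order, which commutes with $W$. Fix a maximal torus of $\Levi$. Each root $\beta$ of $\G$ which is not a root of $\Levi$ defines an open half-space $\{\beta>0\}$ in $E$. We call these half-spaces \emph{relative roots} and denote their set by $\Sigma$. For $\alpha\in\Sigma$ let $\U_\alpha$ be the group generated by the root subgroups of the roots defining $\alpha$. It is normalized by $\Levi$, and $F(\U_\alpha)=\U_{\phi\alpha}$. Let $a_\alpha=\dim\U_\alpha$ and let $q_\alpha$ be the degree of $F:\U_\alpha\to\U_{\phi\alpha}$. Thus $q_\alpha=q^{a_\alpha}$ if $F$ defines an $\mathbb{F}_q$-structure. Both numbers are invariant under $W$ and under $\alpha\mapsto-\alpha$, and $a_{\phi\alpha}=a_\alpha$.

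A \emph{polarization} is a subset $P\subseteq\Sigma$ with $\Sigma=P\sqcup-P$. We identify $\U\in\mathcal{U}$ with the polarization $\{\alpha\mid\U_\alpha\subseteq\U\}$. The polarizations obtained in this way are those of the form $\{\alpha\mid v\in\alpha\}$ with $v\in E$. For arbitrary polarizations we define
$$q(P_0,P_1)=\prod_{\alpha\in P_0\setminus P_1}q_\alpha,\qquad
\kappa(P_0,P_1,P_2)=\prod_{\alpha\in(P_0\cap P_2)\setminus P_1}q_\alpha,$$
$$\omega(P_0,P_1,P_2,P_3)=\prod_{\alpha\in(P_0\cap P_2)\setminus(P_1\cup P_3)}(-1)^{a_\alpha}.$$
We say that a step $(P,P')$ \emph{crosses} the wall $\{\pm\alpha\}$ if $\alpha$ lies in exactly one of $P$ and $P'$. Then $q$, $\kappa$ and $\omega$ are products over the walls which are crossed at every step. This gives
\begin{equation}\label{kappa}
\kappa(P_0,P_1,P_2)^2=q(P_0,P_1)\,q(P_1,P_2)\,q(P_0,P_2)^{-1}.
\end{equation}
It also shows that $\omega$ is a $3$-cocycle, that is, its product over the five faces of any $(P_0,\dots,P_4)$ is $1$. Indeed, for a single wall this is the following identity in $\mathbb{F}_2$:
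$$x_2x_3x_4+(x_1+x_2)x_3x_4+x_1(x_2+x_3)x_4+x_1x_2(x_3+x_4)+x_1x_2x_3=0.$$

\begin{definition}\label{xi}
Given $\U\in\mathcal{U}$, put $q_w=q(\U,{}^w\U)$. Let $(\alpha_j)_j$ be representatives of the orbits of $\Gamma=\langle\phi\rangle\times\{\pm1\}$ on $\Sigma$, and let $\Gamma_j$ be the quotient of $\Gamma$ by the stabilizer of $\alpha_j$. We call $j$ \emph{symmetric} if $-\alpha_j\in\langle\phi\rangle\alpha_j$. In this case $\Gamma_j$ is generated by $\phi$ and has even order $2m$. We then define a character $\xi_j$ of $\Gamma_j$ by
$$\xi_j(\phi)=\zeta_m^{a_{\alpha_j}},$$
where $\zeta_m$ is a fixed root of unity whose order is the $2$-part of $2m$. For the other $j$ we put $\xi_j=1$. For $w\in W$ write $w\alpha_j=g_j(w)\alpha_{w(j)}$ with $g_j(w)\in\Gamma_j=\Gamma_{w(j)}$, and set
$$\xi(w)=\prod_j\xi_j(g_j(w)).$$
\end{definition}

Since $g_j(ww')=g_{w'(j)}(w)g_j(w')$ and $\xi_{w(j)}=\xi_j$, the map $\xi$ is a linear character. By \eqref{kappa},
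\begin{equation}\label{df}
f(w)f(w')f(ww')^{-1}=\pm\,\kappa({}^{ww'}\U,{}^w\U,\U)\in\Zl^\times,
\end{equation}
so $\Lambda^fN$ is indeed a twisted group algebra. In particular it is a symmetric $\Lambda$-algebra.

\section*{Comparing parabolic subgroups}

We first recall the varieties and maps of \cite[Section 6]{BDR}. For two cosets $y,y'\subseteq\G$ write $y\sim y'$ if $y\cap y'\neq\emptyset$. For a sequence $\U_\bullet=(\U_0,\dots,\U_r)$ in $\mathcal{U}$ with $r\geq1$ and $\U_r=F(\U_0)$, let
$$\Y(\U_\bullet)=\Big\{(y_0,\dots,y_r)\in\prod_i\G/\U_i\ \Big|\ y_0\sim y_1\sim\dots\sim y_r=F(y_0)\Big\}.$$
This is a smooth equidimensional variety with commuting actions of $\G^F$ and $\Levi^F$, and we have $\Y(\U,F(\U))=\Y_\U$.

Let $\U_j^-$ be opposite to $\U_j$. From $\U_i=(\U_i\cap\U_j^-)(\U_i\cap\U_j)$ we get
$$\U_{j-1}\U_j\cap\U_{j+1}\U_j=(\U_{j-1}\cap\U_{j+1})\U_j.$$
Thus three cosets which meet pairwise have a common point. For $0<j<r$ the condition $y_{j-1}\sim y_{j+1}$ defines a closed subvariety of $\Y(\U_\bullet)$. Forgetting $y_j$ maps it to the variety of the sequence with $\U_j$ deleted. This map is a base change of
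\begin{equation}\label{bundle}
\G/(\U_{j-1}\cap\U_j\cap\U_{j+1})\to\G/(\U_{j-1}\cap\U_{j+1}),
\end{equation}
so it is smooth and its fibres are affine spaces. Restriction to the closed subvariety, followed by integration along the fibres, defines the \emph{deletion map}
$$\delta_j:H^\ast_c(\Y(\U_\bullet),\Lambda)\to H^\ast_c(\Y(\U_0,\dots,\U_{j-1},\U_{j+1},\dots,\U_r),\Lambda).$$
Here integration means the trace map of a flat morphism. It is compatible with base change and composition \cite[XVIII, Th\'eor\`eme 2.9]{SGA4}. Hence a composite of deletion maps is again given by restriction and integration, and the deletions of two non-adjacent terms commute.

By \cite[Theorem 6.2]{BDR}, the map $\delta_j$ is an isomorphism on the part cut out by $e_s^{\Levi^F}$ whenever the dual unipotent radicals satisfy
\begin{equation}\label{iso}
\C_{\U_{j-1}^\ast\cap\U_{j+1}^\ast}(s)\subseteq\C_{\U_j^\ast}(s).
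\end{equation}
If $\C^\circ_{\G^\ast}(s)\subseteq\Levi^\ast$, both groups are trivial. So for regular $e$ all deletion maps are isomorphisms on the $e$-part. This holds for every $\Lambda$, as it can be checked after extending scalars.

The shift
$$\sh:\Y(\U_0,\dots,\U_r)\to\Y(\U_1,\dots,\U_r,F(\U_1)),\quad(y_0,\dots,y_r)\mapsto(y_1,\dots,y_r,F(y_1)),$$
is finite and bijective, because $r$ successive shifts compose to $F$. Thus $\sh^\ast$ is an isomorphism. We have
\begin{equation}\label{shift}
\delta_j\,\sh^\ast=\sh^\ast\delta_{j-1}\quad(1<j<r),\qquad
\delta_1\,\sh^\ast\sh^\ast=\kappa(\U_0,\U_1,\U_2)\,\sh^\ast\delta_{r-1}.
\end{equation}
The first formula is base change. In the second, the double shift respects the closed subvarieties and covers the shift of the shortened sequence. On the fibres of \eqref{bundle} it is the map $y_1\mapsto F(y_1)$, which has degree $\kappa(\U_0,\U_1,\U_2)$.

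We now compare the two ways of deleting adjacent terms, beginning with Borel subgroups. Let $\Lambda$ be large and let $\T$ be an $F$-stable maximal torus of $\Levi$. Let $\V$ be the unipotent radical of a Borel subgroup of $\Levi$ containing $\T$. We apply the above notation to the Levi subgroup $\T$. Let $\mathcal{C}$ be the set of unipotent radicals $B$ of Borel subgroups of $\G$ containing $\T$ such that $B\cap\Levi=\V$. We regard its elements as Weyl chambers. A minimal gallery between two of them stays in $\mathcal{C}$.

\begin{lemma}\label{borel}
Let $s\in(\T^\ast)^{F^\ast}$ be an $\ell'$-element with $\C^\circ_{\G^\ast}(s)\subseteq\Levi^\ast$. For $B_0,\dots,B_r\in\mathcal{C}$ and $0<j<r-1$ we have
$$\delta_j\delta_j=\omega(B_{j-1},B_j,B_{j+1},B_{j+2})\,\delta_j\delta_{j+1}$$
on $H^\ast_c(\Y(B_0,\dots,B_r,F(B_0)),K)e_s^{\T^F}$.
\end{lemma}

\begin{proof}
The group $\C_{B^\ast}(s)$ is the same for all $B\in\mathcal{C}$. By \eqref{iso} the maps $\delta_i$ with $0<i<r$ are therefore isomorphisms on the part considered. Call a quadruple in $\mathcal{C}$ \emph{good} if the formula holds whenever it occurs as $(B_{j-1},\dots,B_{j+2})$ in such a sequence.

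\smallskip\noindent
\textbf{Step 1:} A quadruple is good if no wall is crossed at all three steps.

The map $\delta_j\delta_j$ is integration over the locus where $y_{j-1}\sim y_{j+1}$ and $y_{j-1}\sim y_{j+2}$. On this locus $y_{j-1},y_{j+1},y_{j+2}$ have a common point $g$, and $y_{j-1},y_j,y_{j+1}$ have a common point $gu$ with $u\in B_{j-1}\cap B_{j+1}$. By assumption each root of $B_{j-1}\cap B_{j+1}$ is a root of $B_{j+2}$ or of $B_j$. So $u\in u'B_j$ for some $u'\in B_{j-1}\cap B_{j+1}\cap B_{j+2}$, and $gu'$ lies in all four cosets. The locus is thus the one where the four cosets have a common point. By symmetry the same holds for $\delta_j\delta_{j+1}$. The two maps agree, and $\omega=1$.

\smallskip\noindent
\textbf{Step 2:} If $B,B'\in\mathcal{C}$ are adjacent, then $(B,B',B,B')$ is good.

Let $\beta$ be the root of $B$ which is not a root of $B'$. It is not a root of $\Levi$. Under a homomorphism $\mathrm{SL}_2\to\G$ attached to $\beta$, let $\x_\beta(u)$, $\x_{-\beta}(v)$, $\h_\beta(\tau)$ and $\n_\beta(u)$ be the images of
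$$\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\v&1\end{pmatrix},\quad\begin{pmatrix}\tau&0\\0&\tau^{-1}\end{pmatrix},\quad\begin{pmatrix}0&u\\-u^{-1}&0\end{pmatrix}.$$
Write $\Y$ for the variety of the given sequence and $\Y_0$ for the variety obtained after both deletions. On $\Y$ we have
$$(y_{j-1},y_j,y_{j+1},y_{j+2})=(g\x_{-\beta}(-v)B,\ gB',\ gB,\ g\x_\beta(u)B')$$
for unique scalars $u,v$ and a unique coset $g(B\cap B')$. Note that $\x_{\pm\beta}$ normalize $B\cap B'$. The maps $\delta_j\delta_j$ and $\delta_j\delta_{j+1}$ are integration over $\{v=0\}$ and over $\{u=0\}$. We must show that their sum is zero. The function $\tau=1+uv$ is $\T^F$-invariant, and
\begin{equation}\label{sl2}
\x_{-\beta}(v)\x_\beta(u)=\begin{cases}\x_\beta(u/\tau)\,\h_\beta(\tau)^{-1}\x_{-\beta}(v/\tau)&\text{if }\tau\neq0,\\ \x_\beta(-u)\,\n_\beta(u)&\text{if }\tau=0.\end{cases}
\end{equation}
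We use the group $\mathbf{S}=\{(t,z)\in\T\times\mathbb{G}_m\mid F(t)\h_\beta(z)=t\}$. By Lang's theorem it is a finite covering of $\mathbb{G}_m$ with kernel $\T^F$.

Define $\Y_-$ like $\Y_0$, but with an additional coordinate $u\in\mathbb{G}_m$ and with the condition $y_{j-1}\sim y_{j+2}$ replaced by $y_{j+2}=y_{j-1}\n_\beta(u)$. By \eqref{sl2} the locus $\{\tau=0\}$ is an affine line bundle over $\Y_-$. The action of $\T^F$ on $\Y_-$ extends to $\mathbf{S}$ by
\begin{equation}\label{action}
y_i\mapsto y_it\quad(i<j),\qquad y_i\mapsto y_iF(t)\quad(i>j+1)
\end{equation}
and $u\mapsto\beta(t)^{-1}zu$. Choose $m$ such that $F^m$ acts on $\T$ as a power map $t\mapsto t^{q'}$, and put $t_a=\prod_{i=0}^{m-1}F^i(\h_\beta(a))$. The homomorphism $a\mapsto(t_a,a^{1-q'})$ maps $\mathbb{G}_m$ into $\mathbf{S}^\circ$. Hence the elements $t_a\in\T^F$ with $a\in\mathbb{F}_{q'}^\times$ act trivially on $H^\ast_c(\Y_-,K)$, by \cite[Corollary 6.5]{DL}. On the other hand, every character belonging to $e_s^{\T^F}$ is non-trivial on the group of these elements, because $\beta^\vee$ is not a root of $\C^\circ_{\G^\ast}(s)$. So $H^\ast_c(\Y_-,K)e_s^{\T^F}=0$. It therefore suffices to consider classes with compact support in $\Y^\circ=\{\tau\neq0\}$.

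Define $\Y_+$ like $\Y_0$, but with an additional coordinate $\tau\in\mathbb{G}_m$ and with the condition $y_{j-1}\sim y_{j+2}\h_\beta(\tau)$. Then $\Y_0$ is the fibre of $\Y_+$ over $\tau=1$. By \eqref{sl2} the substitution $g\mapsto g\x_{-\beta}(-v)\x_\beta(u/\tau)$ gives an isomorphism
$$\Y^\circ\cong\Y_+\times_{\mathbb{G}_m}\{(u,v)\mid1+uv\neq0\}.$$
The projection $\Y^\circ\to\Y_+$ is flat, and its fibres over $\Y_0$ are the reduced curves $uv=0$. By base change, $\delta_j\delta_j+\delta_j\delta_{j+1}$ is given on $H^\ast_c(\Y^\circ,K)$ by integration along this projection, followed by the restriction $H^\ast_c(\Y_+,K)\to H^\ast_c(\Y_0,K)$.

This restriction is zero. Indeed, \eqref{action} together with $\tau=z$ identifies $\Y_0\times\mathbf{S}$ with $\Y_+\times_{\mathbb{G}_m}\mathbf{S}$, which is finite over $\Y_+$. So the map factors through restriction from $\Y_0\times\mathbf{S}$ to $\Y_0\times\{1\}$. The latter vanishes by the K\"unneth formula, since $H^0_c(\mathbf{S},K)=0$.

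\smallskip\noindent
\textbf{Step 3:} Let $A_0,\dots,A_4\in\mathcal{C}$ and $i\in\{1,2,3\}$. The face of $(A_0,\dots,A_4)$ omitting $A_i$ is good if the other four faces are.

Given a sequence in which this face occurs, insert $A_i$. The terms $A_1,A_2,A_3$ can be deleted in six orders, which we arrange in the cycle
$$123,\quad132,\quad312,\quad321,\quad231,\quad213,\quad123.$$
The orders $132$ and $312$ give the same map. The other five pairs of neighbours are compared by the faces omitting $A_1$, $A_3$, $A_0$, $A_2$ and $A_4$, respectively. As $\omega$ is a cocycle, the four known comparisons imply the fifth. This is the required formula composed with the deletion of $A_i$, which is an isomorphism.

\smallskip\noindent
\textbf{Step 4:} Every quadruple $(A,B,C,D)$ in $\mathcal{C}$ is good.

Suppose that $A$ and $B$ are equal or adjacent. By Step 1 we may assume that they are separated by a wall, with $C$ on the side of $A$ and $D$ on the side of $B$. Step 3 for $(A,B,A,B,D)$ shows that $(A,B,A,D)$ is good, as the other faces fall under Steps 1 and 2. Step 3 for $(A,B,A,C,D)$, together with Step 1, then shows that $(A,B,C,D)$ is good.

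In general we use induction on the distance from $A$ to $B$. Choose $A'$ strictly between them on a minimal gallery and apply Step 3 to $(A,A',B,C,D)$. All faces other than $(A,B,C,D)$ have a shorter first step.
\end{proof}

\begin{lemma}\label{assoc}
Let $e$ be regular, let $\U_\bullet$ be a sequence in $\mathcal{U}$ as above, and let $0<j<r-1$. Then $\delta_j\delta_j=\omega(\U_{j-1},\U_j,\U_{j+1},\U_{j+2})\,\delta_j\delta_{j+1}$ on $H^\ast_c(\Y(\U_\bullet),K)e$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is large. For $\T$ and $\V$ as above, let $\Y^\Levi_\V$ be the Deligne--Lusztig variety of $\Levi$. Consider the usual transitivity morphism
\begin{align*}
\Y(\U_\bullet)\times_{\Levi^F}\Y_\V^\Levi&\to\Y(\U_0\V,\dots,\U_r\V,F(\U_0\V)),\\
((y_i),l\V)&\mapsto(y_0l\V,\dots,y_rl\V,F(y_0l\V)).
\end{align*}
Let $(z_i)$ be a point of the target and choose a $\U_0$-coset $y_0'\subseteq z_0$. The set $z_{i-1}\cap z_i$ is stable under $\V$, and $\U_{i-1}\cap\U_i\V=\U_{i-1}\cap\U_i$. So there are unique $\U_i$-cosets $y_i'\subseteq z_i$ with $y_0'\sim\dots\sim y_r'$. The condition $z_r\sim F(z_0)$ says that $F(y_0')=y_r'x$ with $x\in\V F(\V)$. If we write $x=l^{-1}F(l)$ with $l\in\Levi$, then $((y_i'l^{-1}),l\V)$ represents the unique preimage of $(z_i)$. The morphism is thus a bijection of smooth equidimensional varieties, and it induces an isomorphism on cohomology.

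Let $0<i<r$. If $z_{i-1},z_i,z_{i+1}$ have a common point $g$, then by uniqueness $y'_{i-1},y'_i,y'_{i+1}$ have a common point in $g\V$. So the closed subvarieties defining $\delta_i$ correspond to each other, and the fibres of \eqref{bundle} are mapped isomorphically. Hence the map $\delta_i$ of the target is $\delta_i\otimes\mathrm{id}$ on
$$H^\ast_c(\Y(\U_\bullet),K)\otimes_{K\Levi^F}H^\ast_c(\Y_\V^\Levi,K).$$
The value of $\omega$ does not change when each $\U_i$ is replaced by $\U_i\V$. By Lemma \ref{borel} the formula therefore holds after tensoring with $H^\ast_c(\Y_\V^\Levi,K)e_s^{\T^F}$, for all $\T$, $\V$ and $s$ as in that lemma. By the definition of Lusztig series, every simple $K\Levi^Fe$-module is a summand of one of these modules.
\end{proof}

Let $e$ be regular. For $\U,\U'\in\mathcal{U}$ we use the shift $\Y(\U,\U',F(\U))\to\Y(\U',F(\U),F(\U'))$ to define, as in \cite{BDR}, an isomorphism of $\Lambda\G^F$-$\Lambda\Levi^F$-bimodules
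$$\theta_{\U,\U'}=\delta_1\circ\sh^\ast\circ\delta_1^{-1}:M_{\U'}\to M_\U.$$
For polarizations $P_0,P_1,P_2$ put
$$\varepsilon(P_0,P_1,P_2)=\omega(P_0,P_1,P_2,\phi P_0)\,\omega(P_1,P_2,\phi P_0,\phi P_1)\,\omega(P_2,\phi P_0,\phi P_1,\phi P_2).$$

\begin{proposition}\label{cocycle}
For all $\U_0,\U_1,\U_2\in\mathcal{U}$ we have
$$\theta_{\U_0,\U_1}\theta_{\U_1,\U_2}=\varepsilon(\U_0,\U_1,\U_2)\,\kappa(\U_0,\U_1,\U_2)\,\theta_{\U_0,\U_2}.$$
\end{proposition}

\begin{proof}
The modules $M_\U$ are free over $\Lambda$, so we may work over $K$. Let $x_2$ lie in the $e$-part of the cohomology of $\Y(\U_2,F(\U_0),F(\U_1),F(\U_2))$. Put $x_1=\sh^\ast x_2$ and $x_0=\sh^\ast x_1$. Write $D'=\delta_1\delta_1$ and $D''=\delta_1\delta_2$. By \eqref{shift},
$$\theta_{\U_1,\U_2}(D'x_2)=D''x_1,\qquad\theta_{\U_0,\U_1}(D'x_1)=D''x_0,\qquad\kappa(\U_0,\U_1,\U_2)\,\theta_{\U_0,\U_2}(D''x_2)=D'x_0.$$
By Lemma \ref{assoc}, $D'x_i$ and $D''x_i$ differ by a sign, and these three signs are the factors of $\varepsilon(\U_0,\U_1,\U_2)$. This proves the formula on $D'x_2$. As $D'$ is surjective, the claim follows.
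\end{proof}

\section*{Computations in the relative Weyl group}

For a function $h$ on a group we write $\partial h(x,y)=h(x)h(y)h(xy)^{-1}$.

\begin{lemma}\label{split}
The square roots $f(w)$ can be chosen so that
$$\partial f(w,w')=(\varepsilon\kappa)({}^{ww'}\U,{}^w\U,\U)\quad\text{for all }w,w'\in W.$$
\end{lemma}

\begin{proof}
We first check that $\varepsilon$ is a $2$-cocycle on the set of all polarizations. Given $P_0,\dots,P_3$, put $P_{i+4}=\phi P_i$ and multiply the cocycle identities of $\omega$ for $(P_i,\dots,P_{i+4})$, $0\leq i\leq3$. The faces omitting a first or a last term cancel, because $\omega$ is $\phi$-invariant. The other twelve are the factors of $\varepsilon$ on the four faces of $(P_0,\dots,P_3)$.

Since $\varepsilon$ is $W$-invariant, each polarization $P$ gives a $2$-cocycle $\varepsilon_P(w,w')=\varepsilon(ww'P,wP,P)$ of $W$. Its class in $H^2(W,\{\pm1\})$ does not depend on the base point $P$. By \eqref{kappa} it is therefore enough to find one polarization $P$ and a function $h$ on $W$ with $h^2=\xi$ and $\partial h=\varepsilon_P$.

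We use the notation of Definition \ref{xi} and identify the orbit $\Gamma\alpha_j$ with $\Gamma_j$. If $j$ is symmetric and $|\Gamma_j|=2m$, let $R_j=\{1,\phi,\dots,\phi^{m-1}\}$. Otherwise let $R_j$ be the image of $\langle\phi\rangle$ in $\Gamma_j$. Put $P=\bigcup_jR_j\alpha_j$. The function $\varepsilon$ is a product of contributions of the orbits, and the $j$th contribution defines a $2$-cocycle $\varepsilon_j(x,y)=\varepsilon(xyR_j,xR_j,R_j)$ of $\Gamma_j$. We have
$$\varepsilon_P(w,w')=\prod_j\varepsilon_j\big(g_{w'(j)}(w),g_j(w')\big).$$
Suppose that $\varepsilon_j=\partial h_j$ with $h_j^2=\xi_j$ for each $j$. We can then take $h_{w(j)}=h_j$ for all $w$, and $h(w)=\prod_jh_j(g_j(w))$ is as required. So it remains to treat a single orbit.

If $j$ is not symmetric, then all translates of $R_j$ are fixed by $\phi$. A closed path with three steps cannot cross a wall three times, so $\varepsilon_j=1$ and we take $h_j=1$.

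Let $j$ be symmetric, and put $a=a_{\alpha_j}$. The class of a $2$-cocycle $c:\Gamma_j\times\Gamma_j\to\{\pm1\}$ is determined by $\prod_yc(\phi^{-1},y)$. For $c=\partial h_j$ with $h_j^2=\xi_j$, this product is $h_j(\phi^{-1})^{2m}=(-1)^a$. We must show that $\varepsilon_j$ gives the same value.

Put $R=\phi^{-1}R_j$. The step $(R,\phi R)$ crosses just one wall $\{\pm\alpha\}$, where $\alpha\in R$. For a translate $R'$ of $R$, let $u$ and $u'$ in $\{0,1\}$ indicate whether $(R',R)$ and $(\phi R',\phi R)$, respectively, cross this wall. Then
$$\varepsilon(R',R,\phi R)=\omega(R',R,\phi R,\phi R')\,\omega(R,\phi R,\phi R',\phi R)\,\omega(R,R',R,\phi R)=(-1)^{a(uu'+u'+u)}.$$
Now $uu'+u'+u$ is odd unless $u=u'=0$. The latter means $\alpha\in R'\setminus\phi R'$, that is, $R'=R$. The product over the $2m$ translates $R'$ is thus $(-1)^{a(2m-1)}=(-1)^a$.
\end{proof}

From now on $f$ is chosen as in Lemma \ref{split}, and we write $[n]=f(n)n$. Note that $f(1)=1$.

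\begin{proof}[Proof of Proposition \ref{ext}]
For $n\in N$, right multiplication by $n$ gives isomorphisms $\Y(\U_\bullet)\to\Y(\U_\bullet^n)$, compatible with deletions and shifts. Denote the induced map $M_\U\to M_{\U^n}$ by $m\mapsto mn$, and define
$$m\cdot[n]=\theta_{\U,\U^n}(mn).$$
This commutes with the action of $\G^F$. Proposition \ref{cocycle} gives $\theta_{\U,\U}=\mathrm{id}$, so for $n\in\Levi^F$ we recover the given action. By Proposition \ref{cocycle} and Lemma \ref{split},
$$(m\cdot[n])\cdot[n']=\theta_{\U,\U^{n'}}\theta_{\U^{n'},\U^{nn'}}(mnn')=\partial f(n,n')\;m\cdot[nn'].$$
This is the multiplication rule of $\Lambda^fN$.
\end{proof}

The next lemma provides balanced unipotent radicals. It uses chambers in good position in the sense of He and Nie \cite{HN}.

\begin{lemma}\label{balanced}
There is $\U\in\mathcal{U}$ with $d_Q({}^w\U)=d_Q(\U)$ for all $w\in W$ and all $\ell$-subgroups $Q$ of $\Levi^F$.
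\end{lemma}

\begin{proof}
As $Q$ is a $p'$-group, dimensions of centralizers can be computed on Lie algebras. Thus $d_Q(\U)$ is the sum of $\dim\C_{\U_\alpha}(Q)$ over the relative roots $\alpha$ of $\U$ which do not belong to $F(\U)$. Since $F$ fixes $Q$, this dimension is constant on each $\phi$-orbit in $\Sigma$. It suffices to find $\U$ such that the number of these $\alpha$ in each $\phi$-orbit is the same for all ${}^w\U$.

Write $E=E_1\oplus\dots\oplus E_r$, where $\phi$ has eigenvalues $\exp(\pm\sqrt{-1}\,\vartheta_j)$ on $E_j$ and the $\vartheta_j\in[0,\pi]$ are distinct. For $\alpha=\{\beta>0\}$ let $j(\alpha)$ be the least $j$ with $\beta|_{E_j}\neq0$. Call $v=v_1+\dots+v_r$ \emph{adapted} if $\beta(v)\beta(v_{j(\alpha)})>0$ for all $\alpha$. Adapted vectors exist: take generic $v_j\in E_j$ of rapidly decreasing size. The set of adapted vectors is stable under $\phi$ and $W$.

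Let $\U$ correspond to an adapted vector $v$. Let $m$ be the order of $\phi$, let $\alpha=\{\beta>0\}$ and $j=j(\alpha)$. The sign of $\beta(\phi^iv)$ is that of $\beta(\phi^iv_j)$. This last sequence has the form $c\cos(i\vartheta_j+\eta)$ and has no zero term. As $\vartheta_j\leq\pi$, there are exactly $m\vartheta_j/2\pi$ residues $i$ modulo $m$ with $\beta(\phi^iv)>0>\beta(\phi^{i+1}v)$. These are the $i$ for which $\phi^{-i}\alpha$ belongs to $\U$ but not to $F(\U)$. Their number does not depend on the adapted vector $v$, which proves the lemma.
\end{proof}

\section*{Proof of Morita equivalence}

In the rest of the proof $(\Lambda,N,e,b)$ is either $(\Zl,\N_{\G^F}(\Levi),e_\Levi,b_\Levi)$ or $(\Lambda,N_s,e_s^{\Levi^F},e_s^{\G^F})$. We put $A=\Lambda^fNe$ and let $M=M_\U$ be the bimodule constructed in the proof of Proposition \ref{ext}. The following argument uses a regular embedding, as in \cite[Section 7.C]{BDR}.

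\begin{proposition}\label{Morita}
The bimodule $M$ induces a Morita equivalence between $\Lambda\G^Fb$ and $A$.
\end{proposition}

\begin{proof}
We have to show that $M$ is a progenerator of $\Lambda\G^Fb$ and that $A\to\End_{\Lambda\G^F}(M)^\opp$ is bijective. By faithful flatness we may extend scalars and assume that $\Lambda$ is large. Recall that if $e'$ is an idempotent with $Ae'A=A$, then $M$ induces a Morita equivalence with $A$ if and only if $Me'$ induces one with $e'Ae'$. In the first case take for $e'$ the sum of representatives of the $W$-orbits of summands $e_s^{\Levi^F}$ of $e_\Levi$. Then $e'Ae'=\prod_s\Lambda^fN_se_s^{\Levi^F}$ and $b_\Levi=\sum_se_s^{\G^F}$. So it is enough to treat the second case.

Let $\G\hookrightarrow\Gtilde$ be a regular embedding, $\Ltilde=\Levi\Z(\Gtilde)$ and $\tilde N=N\Ltilde^F$. By \cite[Lemma 7.4]{BDR} there is a set of $\ell'$-elements $\tilde s\in(\Ltilde^\ast)^{F^\ast}$ lifting $s$ such that
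$$b=\sum_{\tilde s}e_{\tilde s}^{\Gtilde^F},\qquad e=\sum_{n\in N/\Levi^F}{}^n\tilde e,\qquad\text{where }\tilde e=\sum_{\tilde s}e_{\tilde s}^{\Ltilde^F},$$
all sums being orthogonal. In particular $e$ is regular for $\Gtilde$. Our construction applied to $\Gtilde$, with the same function $f$, gives a $\Lambda\Gtilde^F$-$\tilde A$-bimodule $\tilde M$, where $\tilde A=\Lambda^f\tilde Ne$. The centralizers $\C_{\Gtilde^\ast}(\tilde s)$ are connected, so they lie in $\Ltilde^\ast$. By \cite[Th\'eor\`eme B$'$]{BR}, $\tilde M\tilde e$ induces a Morita equivalence between $\Lambda\Gtilde^Fb$ and $\Lambda\Ltilde^F\tilde e=\tilde e\tilde A\tilde e$. As $\tilde A\tilde e\tilde A=\tilde A$, the module $\tilde M$ is a progenerator of $\Lambda\Gtilde^Fb$ and the action gives an isomorphism
\begin{equation}\label{graded}
\tilde A\cong\End_{\Lambda\Gtilde^F}(\tilde M)^\opp.
\end{equation}

Each variety $\Y(\U_\bullet)$ for $\Gtilde$ is the disjoint union of the translates of the one for $\G$, indexed by $\Gtilde^F/\G^F\cong\tilde N/N$. Deletions and shifts respect this decomposition. Hence $\tilde M=\Ind_{\G^F}^{\Gtilde^F}M$ is graded by $\tilde N/N$, and \eqref{graded} is an isomorphism of graded algebras. Its identity component is the map $A\to\End_{\Lambda\G^F}(M)^\opp$, which is therefore bijective. Finally, the restriction of $\tilde M$ to $\G^F$ is a progenerator of $\Lambda\G^Fb$. It is the direct sum of the modules $Ml\cong M$ for $l\in\Ltilde^F/\Levi^F$. So $M$ is a progenerator.
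\end{proof}

\section*{Proof of Rickard equivalence}

The first lemma is a form of the basic property of endosplit resolutions \cite[Section 7]{Ri96}. The criterion in terms of the Brauer functors $\Br_P$ can be found in \cite[Section 3]{Mil}.

\begin{lemma}\label{endosplit}
Let $H$ be a finite group and let $X,X'$ be bounded complexes of $\ell$-permutation $\Lambda H$-modules. Suppose that $\Br_P(X\oplus X')$ has cohomology in at most one degree for each $\ell$-subgroup $P$. Then $X^\vee\otimes_\Lambda X'$ is homotopy equivalent to $\Hom_\Lambda(H^\ast(X),H^\ast(X'))$, placed in degree zero. In particular, for every $H'\leq H$, taking cohomology gives an isomorphism
$$\Hom_{\Ho^b(\Lambda H')}(X,X')\cong\Hom_{\Lambda H'}(H^\ast(X),H^\ast(X')).$$
\end{lemma}

\begin{proof}
Let $Z=(X^\vee\otimes_\Lambda X')^\red$. Brauer functors commute with duals and tensor products, so each $\Br_P(Z)$ has cohomology only in degree zero. Suppose that the lowest term of $Z$ has negative degree. The differential on this term becomes injective under every $\Br_P$. It is then split injective by \cite[Proposition 5.8.11]{Lin}, a contradiction. Dually, $Z$ has no terms of positive degree. The case $P=1$ shows that $H^\ast(X)$ and $H^\ast(X')$ are free over $\Lambda$, and the K\"unneth formula identifies $Z$. For the last statement take $H'$-fixed points.
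\end{proof}

Put $H=\G^F\times(\Levi^F)^\opp$ and $C_\U=G\Gamma_c(\Y_\U,\Lambda)^\red e$. By \cite{Ri94} this is a bounded complex of $\ell$-permutation $\Lambda H$-modules. Its terms are projective relative to $\Delta\Levi^F$, see \cite[Section 3.A]{BDR}.

\begin{lemma}\label{local}
Let $P$ be an $\ell$-subgroup of $H$. Then $\Br_P(C_\U)$ is acyclic unless $P$ is conjugate to $\Delta Q$ for some $Q\leq\Levi^F$ with $\br_Q(e)\neq0$. For such $Q$, the cohomology of $\Br_{\Delta Q}(C_\U)$ is non-zero and lies in degree $d_Q(\U)$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is large. By \cite[Theorem 4.2]{Ri94}, the functor $\Br_P$ sends $G\Gamma_c(\Y_\U,\Lambda)$ to $G\Gamma_c(\Y_\U^P,k)$. By \cite[Proposition 3.4 and Lemma 3.7]{BDR}, the variety $\Y_\U^P$ is empty unless $P$ is conjugate to some $\Delta Q$, and $\Y_\U^{\Delta Q}$ is the Deligne--Lusztig variety of $\C_\U(Q)$ in $\C_\G(Q)$. The latter is a disjoint union of copies of the corresponding variety for $\C^\circ_\G(Q)$, which has dimension $d_Q(\U)$.

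By \cite[Proposition 4.11 and Theorem 4.14]{BDR}, $\br_Q(e)$ is the reduction of a regular idempotent for the Levi subgroup $\C^\circ_\Levi(Q)$ of $\C^\circ_\G(Q)$. So the cohomology lies in degree $d_Q(\U)$ by \cite[Th\'eor\`eme 11.7]{BR}. If $\br_Q(e)\neq0$, then its Euler characteristic is non-zero, since Lusztig induction multiplies degrees by a non-zero constant.
\end{proof}

\begin{proposition}\label{Rickard}
The complex $C=C_\U$ extends to a complex of $\Lambda\G^F$-$A$-bimodules if and only if $\U$ is balanced for $(N,e)$. In that case it has an extension $X$ with $H^d(X)\cong M$ which induces a splendid Rickard equivalence between $\Lambda\G^Fb$ and $A$.
\end{proposition}

\begin{proof}
The twist of $C$ by $n\in N$ is isomorphic to $C_{\U^n}$. If $C$ extends, then multiplication by $[n]$ gives $C\cong C_{\U^n}$. So $\U$ is balanced by Lemma \ref{local}. Now assume that $\U$ is balanced.

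\smallskip\noindent
\textbf{Step 1:} Construction of $X$.

Let $I=C\otimes_{\Lambda\Levi^F}A$. Its restriction to $H$ is $\bigoplus_{n\in N/\Levi^F}C_{\U^n}$. By Lemma \ref{local}, Lemma \ref{endosplit} applies to any two direct summands of this complex. Using adjunction, we see that the endomorphism algebra of $I$ in the homotopy category of $\Lambda\G^F$-$A$-bimodules maps isomorphically onto that of $H^d(I)=M\otimes_{\Lambda\Levi^F}A$.

There is $z\in\Z(\Lambda\Levi^Fe)$ with $\sum_{n\in N/\Levi^F}z^n=e$. Indeed, over a large ring we can take $\sum_s|N_s/\Levi^F|^{-1}e_s^{\Levi^F}$, summed over representatives of the $N$-orbits of summands of $e$. The solvability of this linear equation descends to $\Lambda$. The bimodule map
$$m\mapsto\sum_{n\in N/\Levi^F}m\cdot[n]^{-1}z\otimes[n]$$
is a section of the multiplication map $M\otimes_{\Lambda\Levi^F}A\to M$. We lift the resulting idempotent to an idempotent chain map of $I$. This gives a direct summand $X$ of $I$ with $H^d(X)\cong M$, and $X$ is splendid because $I$ is. By Lemma \ref{endosplit} the restriction of $X$ to $H$ is homotopy equivalent to $C$. Neither complex has a non-zero contractible summand, so they are isomorphic. Thus $X$ extends $C$.

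The same lemma shows that an acyclic direct summand of $C$ is contractible, hence zero. In particular $bX=X$.

\smallskip\noindent
\textbf{Step 2:} The complex $X\otimes_AX^\vee$ is homotopy equivalent to $\Lambda\G^Fb$.

Let $P$ be a vertex of an indecomposable summand of the $\Lambda H$-module $M$. Then $\Br_P(\End_\Lambda(M))\neq0$, so $\Br_P(C)$ is not acyclic by Lemma \ref{endosplit}. By Lemma \ref{local}, $M$ is projective relative to $\Delta\Levi^F$. Hence $\mathrm{id}_M$ is a relative trace from $\Delta\Levi^F$. By Lemma \ref{endosplit} the same holds for $\mathrm{id}_C$ up to homotopy. So in the homotopy category $C$ is a direct summand of $\Ind_{\Delta\Levi^F}^HR$, where $R$ is the restriction of $C$ to $\Delta\Levi^F$.

Now $X\otimes_AX^\vee$ is a direct summand of $I\otimes_AX^\vee\cong C\otimes_{\Lambda\Levi^F}C^\vee$. In the homotopy category it is therefore a direct summand of
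$$(\Ind_{\Delta\Levi^F}^HR)\otimes_{\Lambda\Levi^F}(\Ind_{\Delta\Levi^F}^HR)^\vee\cong\Ind_{\Delta\Levi^F}^{\G^F\times(\G^F)^\opp}(R\otimes_\Lambda R^\vee).$$
By Lemma \ref{endosplit} this is homotopy equivalent to a module in degree zero. Hence $X\otimes_AX^\vee$ is homotopy equivalent to its cohomology $M\otimes_AM^\vee$, which is $\Lambda\G^Fb$ by Proposition \ref{Morita}.

\smallskip\noindent
\textbf{Step 3:} The complex $Z=X^\vee\otimes_{\Lambda\G^F}X$ is homotopy equivalent to $A$.

We argue as in \cite[Section 2]{Ri96}. Both algebras are symmetric, and the terms of $X$ are projective on either side. So adjunction gives maps $A\to Z\to A$, which are quasi-isomorphisms by Proposition \ref{Morita}. Thus $Z\cong A\oplus Z'$ for some complex $Z'$. Step 2 gives $Z\otimes_AZ\simeq Z$, that is,
$$A\oplus Z'\oplus Z'\oplus(Z'\otimes_AZ')\simeq A\oplus Z'.$$
By the Krull--Schmidt theorem $Z'$ is contractible.
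\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{final}]
In both settings, parts (a) and (b) are Propositions \ref{Morita} and \ref{Rickard}. Part (c) is Lemma \ref{balanced}.

By \eqref{kappa}, the map $w\mapsto q_w$ is a homomorphism modulo squares. So if $|N_s/\Levi^F|$ is odd, then $q_n$ is a square and $\xi(n)=1$ for $n\in N_s$. This gives $f(N_s)\subseteq\Zl^\times$. If $|N_s/\Levi^F|$ is even, then $\ell$ is odd. The exponent of $N_s/\Levi^F$ divides the order of $s$, so $\xi(n)q_n$ is a unit of $\Zl[\zeta]$. Its square roots lie in the unramified quadratic extension. In both cases $\Lambda^fN_s=\Lambda N_s$.

Let $c$ and $c'$ be block idempotents with $cM=Mc'\neq0$. The summands $cX(1-c')$ and $(1-c)Xc'$ are acyclic, so they vanish by Step 1 above. Hence $cX=Xc'$. Now let $\Lambda$ be large with $\Lambda^fN_s=\Lambda N_s$. By Step 2 the bimodule $Mc'$ has a vertex $\Delta D$ with $D\leq\Levi^F$. The group $D$ lies in a defect group of each of the two blocks. Each block algebra is a tensor product of $Mc'$ and its dual, so $D$ also contains a defect group of each. Finally, a splendid Rickard equivalence induces an equivalence of Brauer categories by \cite[Theorem 19.7]{Pu}.
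\end{proof}

Since $\Qlb\otimes\Zl^fN=\Qlb N$, Theorem \ref{main} gives a bijection of characters
$$J:\Irr(\N_{\G^F}(\Levi),e_\Levi)\to\Irr(\G^F,b_\Levi),$$
and it determines how $J$ behaves under Galois automorphisms.

\begin{corollary}
For $\sigma\in\mathrm{Gal}(\Qlb/\mathbb{Q}_\ell)$ the function $\lambda_\sigma=\sigma(f)/f$ is a linear character of $W$, and ${}^\sigma J(\psi)=J(\lambda_\sigma\cdot{}^\sigma\psi)$ for all $\psi$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{df}. The equivalence is defined over $\Zl$, so it commutes with twisting modules by $\sigma$. On a module with character $\psi$ the element $[n]$ has trace $f(n)\psi(n)$. On its twist, $[n]$ has trace $\sigma(f(n)\psi(n))=f(n)\lambda_\sigma(n)\sigma(\psi(n))$.
\end{proof}

We finish by showing that neither the twist nor the condition on $\U$ can be omitted.

\begin{remark}\label{twistneeded}
Let $\G^F=\mathrm{SL}_2(5)$ and $\ell=3$. Let $\Levi$ be the split torus and let $s$ correspond to the character of $\Levi^F$ of order $2$. Then $N_s$ is a quaternion group of order $8$, and $\mathbb{Z}_3N_se_s^{\Levi^F}\cong\mathbb{Z}_3\times\mathbb{Z}_3$. The idempotent $e_s^{\G^F}$ belongs to the two characters of degree $3$, so the centre of $\mathbb{Z}_3\G^Fe_s^{\G^F}$ is the domain $\mathbb{Z}_3[\sqrt5]$. The two algebras are therefore not even derived equivalent. Here $f(w)=\pm\sqrt5$ for $w\neq1$, and $\mathbb{Z}_3^fN_se_s^{\Levi^F}\cong\mathbb{Z}_3[\sqrt5]$, in agreement with Theorem \ref{final}.
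\end{remark}

\begin{remark}\label{unbalanced}
Let $\G=\mathrm{SL}_4$, $q=5$ and $\ell=3$. Let $F$ be the standard Frobenius endomorphism composed with conjugation by the permutation matrix of $(12)(34)$. Let $s\in\mathrm{PGL}_4$ be the image of $\mathrm{diag}(1,-1,i,-i)$, where $i\in\mathbb{F}_5$ and $i^2=-1$. Then $\Levi$ is the diagonal torus, and $N_s/\Levi^F$ is generated by the cycle $(1\,3\,2\,4)$. For $z\in\mathbb{F}_{25}$ of order $3$, this cycle interchanges the subgroups
$$Q=\langle\mathrm{diag}(z,z^{-1},z,z^{-1})\rangle\quad\text{and}\quad Q'=\langle\mathrm{diag}(z,z^{-1},z^{-1},z)\rangle$$
of $\Levi^F$. Let $\U$ have the roots $e_a-e_b$ for which $a$ precedes $b$ in the order $1,3,2,4$. The roots $e_1-e_3$ and $e_2-e_4$ of $\C_\U(Q)$ are interchanged by $F$, so $d_Q(\U)=0$. The roots $e_1-e_4$ and $e_3-e_2$ of $\C_\U(Q')$ are sent to negative roots, so $d_{Q'}(\U)=2$. As $\Levi^F$ is abelian, $\br_Q(e_s^{\Levi^F})\neq0$. Thus $\U$ is not balanced, and $G\Gamma_c(\Y_\U,\Lambda)e_s^{\Levi^F}$ is not $N_s$-stable up to homotopy, however large $\Lambda$ is.
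\end{remark}

\begin{thebibliography}{99}

\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{BDR} C.~Bonnaf\'e, J.-F.~Dat and R.~Rouquier, Derived categories and Deligne--Lusztig varieties II, \emph{Ann. of Math.} 185 (2017), 609--670; arXiv:1511.04714.

\bibitem{BR} C.~Bonnaf\'e and R.~Rouquier, Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 97 (2003), 1--59.

\bibitem{DL} P.~Deligne and G.~Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.

\bibitem{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie type}, Cambridge University Press, 1991.

\bibitem{EEKLS} C.~Eaton, F.~Eisele, R.~Kessar, M.~Linckelmann and A.~A.~Schaeffer Fry, On $2$-blocks with quaternion defect groups, arXiv:2608.12052.

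\bibitem{Ete} A.~Eteve, Jordan decomposition, categorical traces and Deligne--Lusztig theory, arXiv:2501.04113.

\bibitem{HN} X.~He and S.~Nie, Minimal length elements of finite Coxeter groups, \emph{Duke Math. J.} 161 (2012), 2945--2967.

\bibitem{Kal} T.~Kaletha, Supercuspidal $L$-packets, arXiv:1912.03274.

\bibitem{KL} R.~Kessar and M.~Linckelmann, Descent of equivalences and character bijections, in: \emph{Geometric and topological aspects of the representation theory of finite groups}, Springer, 2018, 181--212.

\bibitem{Lin} M.~Linckelmann, \emph{The block theory of finite group algebras, Vol.~I}, Cambridge University Press, 2018.

\bibitem{LY} G.~Lusztig and Z.~Yun, Endoscopy for Hecke categories, character sheaves and representations, \emph{Forum Math. Pi} 8 (2020), e12.

\bibitem{Mil} S.~K.~Miller, On endosplit $p$-permutation resolutions and Brou\'e's conjecture for $p$-solvable groups, arXiv:2408.04094.

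\bibitem{Nav} G.~Navarro, The McKay conjecture and Galois automorphisms, \emph{Ann. of Math.} 160 (2004), 1129--1140.

\bibitem{Pu} L.~Puig, \emph{On the local structure of Morita and Rickard equivalences between Brauer blocks}, Progr. Math. 178, Birkh\"auser, 1999.

\bibitem{Ri94} J.~Rickard, Finite group actions and \'etale cohomology, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 80 (1994), 81--94.

\bibitem{Ri96} J.~Rickard, Splendid equivalences: derived categories and permutation modules, \emph{Proc. London Math. Soc.} 72 (1996), 331--358.

\bibitem{Ruh} L.~Ruhstorfer, On the Bonnaf\'e--Dat--Rouquier Morita equivalence, arXiv:1812.07354, version of December 2018.

\bibitem{Yun} Z.~Yun, Higher signs for Coxeter groups, \emph{Peking Math. J.} 4 (2021), 285--303.

\end{thebibliography}

\end{document}
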